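\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}_{H^1}}

\begin{document}

\title[Stabilization of Optical Vortex Solitons]{Stabilization of Optical Vortex Solitons by Nonlocality in 2d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nonlocal response of a nematic liquid crystal stabilizes vortex solitons of charge one, an effect known from simulations and experiments. For the Schr\"odinger-Poisson system with saturation, in the regime of strong nonlocality, we find the asymptotically sharp critical power. Below it the vortex is linearly stable in the plane, and perturbations of size $\varepsilon$ stay of that size over distances of order $1/\varepsilon$. Above it the vortex is linearly and orbitally unstable. In a wide circular cell the same threshold decides orbital stability, for all distances, under odd perturbations.
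\end{abstract}
\maketitle

\section*{Introduction}
A laser beam crossing a nematic liquid crystal turns the molecules, raises the refractive index, and can build its own waveguide \cite{PA}. Elastic forces spread the rotation beyond the illuminated region, so the response is nonlocal. A model for the amplitude $u$ of the beam and the angle $\theta\in[0,\pi/4]$ is
\begin{equation}\label{orig}
i\partial_z u+\tfrac12\Delta u+u\sin 2\theta=0,\qquad -\lambda\Delta\theta+q\sin2\theta=2|u|^2\cos2\theta ,
\end{equation}
with $x\in\R^2$ and $\lambda,q>0$. Borgna, Panayotaros, Rial and S\'anchez de la Vega \cite{BPRS} proved global well-posedness in $H^1$ and existence of ground states. Moroni \cite{Mor} proved orbital stability of sets of ground states, through a study of the second derivative of the action. For the small angle approximation of \eqref{orig} see \cite{PM}, and \cite{CW} for uniqueness and nondegeneracy of positive solutions of the corresponding quadratic elliptic system.

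\medskip
These results concern bell-shaped beams, which are also stable in local saturable media. Nonlocality is decisive for \emph{vortex solitons}, rings of light with profile $f(r)e^{i\varphi}$. In simulations of local saturable media such rings break into filaments \cite{FS}. In 2005 Yakimenko, Zaliznyak and Kivshar \cite{YZK} found numerically, for the small angle model, that the ring becomes stable when the nonlocality exceeds a threshold, the azimuthal mode $l=2$ being the last to be stabilized. Related numerical and approximate studies are \cite{Bri,Min,Jung}, and \cite{Mal} is a review. Stable rings were later observed in nematic cells \cite{Izd}.

We know of no proof of this effect for any nonlocal medium. For local equations, Mizumachi \cite{Miz} proved instability results for power nonlinearities, and Pego and Warchall \cite{PW} found spectrally stable cubic-quintic vortices by combining analysis with numerical computation. Here we prove that the stabilization takes place for \eqref{orig}, and we locate the transition.

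\medskip
Let $\beta=\lambda/(2q)$ be the degree of nonlocality. Write the beam as $\frac{\sqrt\lambda}{2}e^{iz}u(\frac z{2\beta},\frac x{\sqrt\beta})$ and the angle as $\frac12w(\frac z{2\beta},\frac x{\sqrt\beta})$. Then \eqref{orig} becomes
\begin{align}
i\partial_tu&=-\Delta u+2\beta(1-\sin w)u,\label{beam}\\
-\Delta w+\sin w&=\beta|u|^2\cos w,\qquad 0\le w\le\pi/2.\label{angle}
\end{align}
We pose this system in the disc $B_\rho$ with Dirichlet conditions, where $\rho=\infty$ means the plane. The energy is
\[
E(u,w)=\frac12\int_{B_\rho}|\nabla u|^2+|\nabla w|^2+2(1-\cos w)+2\beta(1-\sin w)|u|^2\,dx .
\]

\begin{definition}
A \emph{vortex} of power $M$ is a minimizer $(U,w)$ of $E$ among the pairs in $H^1_0(B_\rho)$ with $U=f(r)e^{i\varphi}$, $f\ge0$, $\|U\|_{L^2}^2=2\pi M$, and $w$ radial with values in $[0,\pi/2]$. Its orbit $\OO$ consists of the phase shifts of $U$ and, if $\rho=\infty$, of their translates.
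\end{definition}

A vortex gives a stationary wave $e^{-i\mu t}U$, where $\mu$ is the Lagrange multiplier. We write $i\partial_t\eta=\LL\eta$ for the linearized equation, see \eqref{L}.

\begin{definition}
A vortex is \emph{linearly stable} if all solutions of the linearized equation satisfy
\[
\dist(\eta(t),T_U\OO)+(1+|t|)^{-1}\|\eta(t)\|_{H^1}\le C\|\eta(0)\|_{H^1}\qquad(t\in\R).
\]
It is \emph{orbitally stable} in a class of data if, for solutions of \eqref{beam}-\eqref{angle} with data in that class, $\sup_t\dist(u(t),\OO)\to0$ as $\|u(0)-U\|_{H^1}\to0$.
\end{definition}

Linear stability implies that the spectrum of $-i\LL$ is purely imaginary. Our main results are the following.

\begin{theorem}\label{main}
There is $M_*\in(0,\infty)$ with the following property. For every compact set $\mathcal K\subset(0,\infty)\setminus\{M_*\}$ there is $\beta_0$ such that, for $M\in\mathcal K$ and $\beta\ge\beta_0$, vortices of power $M$ exist in the plane, and each of them satisfies:
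\begin{enumerate}
\item If $M<M_*$, it is linearly stable. Moreover there is $C$, depending on the vortex, such that for $\varepsilon$ small and any datum with $\|u(0)-U\|_{H^1}\le\varepsilon$,
\begin{equation}\label{long}
\dist(u(t),\OO)\le C\varepsilon\qquad\text{for }|t|\le (C\varepsilon)^{-1}.
\end{equation}
\item If $M>M_*$, the linearized equation has exponentially growing solutions in the azimuthal mode $l=2$, and in no other mode. The vortex is orbitally unstable: there are odd data at distance $\varepsilon$ from $U$ which leave a fixed neighbourhood of $\OO$ in time $O(\log\frac1\varepsilon)$.
\end{enumerate}
\end{theorem}

Here odd means $u(-x)=-u(x)$. This class is preserved by the flow, and contains both the vortex and the mode that breaks it. In a finite cell we obtain nonlinear stability in this class for all times.

\begin{theorem}\label{cell}
For $\mathcal K$ as above there are $\rho_0,c_0>0$ such that, if $M\in\mathcal K$ and $\rho_0\le\rho\le c_0\sqrt\beta$, vortices of power $M$ exist in $B_\rho$. They are orbitally stable in the class of odd data if and only if $M<M_*$. In that case $\sup_{t\in\R}\dist(u(t),\OO)\le C\|u(0)-U\|_{H^1}$ for odd data close to $U$.
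\end{theorem}

In the variables of \eqref{orig} the power is $\pi\lambda^2M/(4q)$. Thus the critical power is asymptotic to $\pi M_*\lambda^2/(4q)$ as $\lambda/q\to\infty$, and at fixed power the transition to stability is crossed by increasing $\lambda$. The number $M_*$ is given in Definition \ref{thr}.

\begin{remark}
The theorems concern charge one, large $\beta$ and $M$ of order one, where the angle saturates inside the beam. They do not cover the small angle model simulated in \cite{YZK}. We do not claim orbital stability for all times in the plane, and it should not be expected: Cuccagna and Maeda \cite{CM} showed for local equations, under spectral hypotheses and a Fermi golden rule, that radiation slowly destabilizes spectrally stable vortices. In Theorem \ref{cell} the beam is still self-trapped, since its radius has a finite limit as $\beta,\rho\to\infty$.
\end{remark}

The proof meets two main difficulties. The first is that the Lyapunov argument used for ground states in \cite{Mor} is not available, because the second derivative $\LL$ of the action is indefinite in nonradial directions. We use instead the form of $\LL-\omega\Pi$, where
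\[
\Pi=\operatorname{sgn}(-i\partial_\varphi-1).
\]
It is conserved by the linearized flow, and for $M<M_*$ a single value of $\omega$ makes it coercive, modulo symmetries, in all modes at once. This is a variant of the energy-momentum method \cite{GSS}.

The second difficulty is to prove such a bound for a profile that is not explicit. As $\beta\to\infty$ the beam converges to a Bessel mode of a disc $B_R$, in which $w=\pi/2$. Near $r=R$ there is a thin layer where the coefficients of $\LL$ diverge. It is of the type met in phase separation of condensates \cite{BLWZ,AS,CS}. We do not expand the solution in the layer. We factor the perturbations by $f'$ and $w'$, a device used in \cite{Mor} to identify the kernel at a ground state, and we obtain the limit of the quadratic form from monotonicity alone. For $l=2$ the limiting frequencies $\nu/R^2$ solve
\[
\Lambda(\nu)+2d(R)=0,
\]
with $\Lambda$ an explicit combination of Bessel functions. The term $d(R)$ is the elastic restoring force of the crystal outside the beam. It decreases from $1$ to $0$ as the beam widens relative to the range of the response. Two real roots collide and leave the real axis when $d(R)$ falls below $d_*\approx0.36$.

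\medskip
Section \ref{pre} contains preliminary results and the definition of $M_*$. In Section \ref{stab} we state the spectral bounds, Proposition \ref{key}, and deduce the two theorems. Section \ref{prof} treats existence and shape of the vortices, Section \ref{lim} the limit of the second derivative, and Section \ref{disp} concludes the proof of Proposition \ref{key}.

\section{Preliminaries}\label{pre}
On $B_\rho$ we use the real product $\langle u,v\rangle=\operatorname{Re}\int u\bar v\,dx$. For functions of $r$, an integral without a differential is taken with respect to $r\,dr$, and $(\cdot,\cdot)$, $\|\cdot\|$ are the corresponding Hermitian product and norm. Functions are extended by zero for $r>\rho$. We set $\Delta_m=\partial_r^2+r^{-1}\partial_r-m^2r^{-2}$, and write $H[X]$ for the quadratic form of an operator $H$.

In the plane, the first statement of the next lemma is in \cite{BPRS} and \cite[Section 1]{Mor}.

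\begin{lemma}\label{theta}
For $u\in H^1_0(B_\rho)$, \eqref{angle} has a unique solution $\Theta(u)\in H^1_0$. It minimizes $E(u,\cdot)$ and belongs to $H^2$. If $u$ is smooth and bounded, then $\max\Theta(u)<\pi/2$ and $\Theta$ is smooth from a neighbourhood of $u$ in $H^1_0$ to $H^2$.
\end{lemma}
\begin{proof}
On functions with values in $[0,\pi/2]$, $E(u,\cdot)$ is coercive and strictly convex. Its minimizer solves the equation because $0$ is a subsolution and $\pi/2$ a supersolution, and it is in $H^2$ because $|u|^2\in L^2$. For $u$ smooth, $w=\pi/2$ at a point would give $\Delta w=1$ at a maximum. Hence $\max w<\pi/2$, and
\[
T=-\Delta+\cos w+\beta|u|^2\sin w
\]
is an isomorphism from $H^2\cap H^1_0$ to $L^2$. The implicit function theorem gives a smooth branch of solutions with $|w|<\pi/2$. Testing with $\min(w,0)$ shows that they are nonnegative.
\end{proof}

So near the orbit of a vortex the nonlinearity $u\sin\Theta(u)$ is a smooth map into $H^1_0$. By Picard iteration, solutions exist as long as they stay near the orbit. They conserve the energy, the $L^2$ norm and, in the plane, the momentum.

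\medskip
Next we describe the angle outside a saturated disc. Let $W_R$ minimize $\int_R^\infty W'^2+2(1-\cos W)$ under $W(R)=\pi/2$ and $0\le W\le\pi/2$. As above it is unique and solves $\Delta_0W=\sin W$. It satisfies $W_R'<0$ and decays exponentially. Set
\begin{equation}\label{N}
N_l(R)=\min_{g(R)=1}\int_R^\infty g'^2+\Big(\frac{l^2}{r^2}+\cos W_R\Big)g^2,\qquad d(R)=N_2(R)-N_1(R).
\end{equation}
Let $j_m$ be the first positive zero of the Bessel function $J_m$, and $j=j_1$. We have
\[
j_0^2=5.78\ldots,\quad j^2=14.68197\ldots,\quad j_2^2=26.37\ldots,\quad j_3^2=40.70\ldots
\]

\begin{lemma}\label{ext}
The map $M(R)=R^4W_R'(R)^2/(2j^2)$ is an increasing homeomorphism of $(0,\infty)$. The function $d$ is continuous and strictly decreasing, with $d(0^+)=1$ and $d(\infty)=0$. Moreover $N_1=-RW_R''(R)/W_R'(R)$ and $N_1-N_0<1$.
\end{lemma}
\begin{proof}
The function $\widetilde W(y)=W_R(Ry)$ solves $\Delta_0\widetilde W=R^2\sin\widetilde W$ for $y>1$. It is continuous in $R$ by uniqueness, and nonincreasing in $R$ by comparison. So $|\widetilde W'(1)|$ is positive, continuous and nondecreasing, and the first claim follows from $M=R^2\widetilde W'(1)^2/(2j^2)$.

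The rescaled minimizer $g_l$ in \eqref{N} is the decaying solution of $\Delta_lg=R^2(\cos\widetilde W)g$ with $g(1)=1$, and $N_l=-g_l'(1)$. In particular $g_1=\widetilde W'/\widetilde W'(1)$, which gives the formula for $N_1$. By Green's identity
\[
N_l-N_k=(l^2-k^2)\int_1^\infty g_lg_k\,\frac{dy}y .
\]
For $y>1$ the potential $R^2\cos\widetilde W$ is positive and strictly increasing in $R$. It tends to $0$ uniformly as $R\to0$, and to $\infty$ locally uniformly as $R\to\infty$. By comparison $0<g_l<y^{-l}$, and for $l\ge1$ the value $g_l(y)$ decreases strictly from $y^{-l}$ to $0$ as $R$ runs over $(0,\infty)$. Since $\int_1^\infty y^{-2}dy=3\int_1^\infty y^{-4}dy=1$, the remaining claims follow.
\end{proof}

Inside the disc we need the meromorphic functions
\begin{equation}\label{D}
D_m(\xi)=\frac{\sqrt\xi\,J_m'(\sqrt\xi)}{J_m(\sqrt\xi)}=m-\sum_{k\ge1}\frac{2\xi}{j_{m,k}^2-\xi},
\end{equation}
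where $j_{m,k}$ are the positive zeros of $J_m$ \cite{Wat}. They are decreasing and concave on $(-\infty,j_m^2)$. If $\xi$ is real and not a pole, and $a$ is the regular solution of $-\Delta_ma=\xi a$ with $a(1)=1$, then $a'(1)=D_m(\xi)$ and, by Lommel's integral,
\begin{equation}\label{Lommel}
\int_0^1a^2=-D_m'(\xi)=\frac12\Big(1+\frac{D_m(\xi)^2-m^2}{\xi}\Big).
\end{equation}
Define
\[
\Lambda(\nu)=D_3(j^2+\nu)+D_1(j^2-\nu)+2 .
\]

\begin{lemma}\label{bessel}
On $(0,j_3^2-j^2)$ the function $\Lambda$ has a unique maximum point $\nu_*$. We have $9.7<\nu_*<10.3$ and $d_*:=-\Lambda(\nu_*)/2\in(0.35,0.37)$. At every real $\nu\notin[0,j_3^2-j^2]$ which is not a pole, $\nu\Lambda'(\nu)<0$.
\end{lemma}
\begin{proof}
By \eqref{D}, on this interval $\Lambda''(\nu)\le-4j^2/\nu^3$, which is less than $-0.04$ for $\nu\le11$. The power series of the Bessel functions give, with errors below $10^{-3}$,
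\[
D_3(j^2+10)=-2.227,\qquad D_1(j^2-10)=-0.496 .
\]
So $|\Lambda(10)+0.723|<0.002$ and, by \eqref{Lommel}, $|\Lambda'(10)|<0.01$. Hence $|\nu_*-10|<0.25$ and $0\le\Lambda(\nu_*)-\Lambda(10)<0.003$.

The recurrence relations give $D_3(j^2)=j^2/4-3\in(0,1)$. For $\nu<0$, concavity and \eqref{Lommel} then give
\[
-D_3'(j^2+\nu)\le-D_3'(j^2)<\tfrac12(1-8j^{-2})<\tfrac12(1-j^{-2})\le-D_1'(j^2-\nu),
\]
that is $\Lambda'(\nu)>0$. For $\nu>j_3^2-j^2$ we have $j^2-\nu<0$, and
\[
-D_1'(j^2-\nu)\le-D_1'(0)=\tfrac14<\tfrac12(1-9j_3^{-2})\le-D_3'(j^2+\nu),
\]
that is $\Lambda'(\nu)<0$.
\end{proof}

\begin{definition}\label{thr}
Let $R_*$ be the unique solution of $d(R_*)=d_*$, and $M_*=M(R_*)$. Thus $M(R)<M_*$ if and only if $d(R)>d_*$.
\end{definition}

We end with two facts on indefinite forms.

\begin{lemma}\label{hyper}
Let $H$ be a bounded Hermitian form on a Hilbert space, coercive on a closed hyperplane. If $H[Y]<0$, then $H$ is coercive on the $H$-orthogonal complement of $Y$.
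\end{lemma}
\begin{proof}
For $X$ in that complement choose $t$ with $X+tY$ in the hyperplane. Then $H[X]=H[X+tY]+|t|^2|H[Y]|$ controls both $X+tY$ and $t$.
\end{proof}

\begin{theorem}[Pontryagin \cite{Pon}]\label{pont}
Let $H$ be the form of a bounded invertible self-adjoint operator on a complex Hilbert space, whose negative spectral subspace has dimension one. Every bounded operator which is symmetric with respect to $H$ has an eigenvector $X$ with $H[X]\le0$.
\end{theorem}

\section{Stability of vortices}\label{stab}
\subsection{The second derivative of the action}
Let $(fe^{i\varphi},w)$ be a vortex; existence, smoothness and decay are proved in Lemma \ref{exist}. Put
\[
V=2\beta(1-\sin w),\qquad\kappa=\beta f\cos w,\qquad Z=\beta f^2\sin w .
\]
The action $S(u)=E(u,\Theta(u))-\frac\mu2\|u\|_{L^2}^2$ is conserved, $S'(U)=0$, and $\LL=S''(U)$ is given by
\begin{equation}\label{L}
\LL\eta=(-\Delta+V-\mu)\eta-4e^{i\varphi}\kappa\,T^{-1}\big(\kappa\operatorname{Re}(e^{-i\varphi}\eta)\big).
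\end{equation}
We decompose a perturbation in azimuthal modes,
\[
\eta=e^{i\varphi}\Big(p_0+is_0+\sum_{l\ge1}\big(a_le^{il\varphi}+\overline{b_l}e^{-il\varphi}\big)\Big),\qquad p_0,s_0\text{ real},
\]
and set $X_l=(a_l,b_l)$, $X_0=(p_0+s_0,p_0-s_0)$. With $T_l=-\Delta_l+\cos w+Z$, let
\[
H_l=\begin{pmatrix}-\Delta_{l+1}&0\\0&-\Delta_{l-1}\end{pmatrix}+V-\mu-2\kappa T_l^{-1}\kappa\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Then
\[
\langle\LL\eta,\eta\rangle=\pi H_0[X_0]+2\pi\sum_{l\ge1}H_l[X_l],\qquad\langle\Pi\eta,\eta\rangle=2\pi\sum_{l\ge1}\Sigma[X_l].
\]
The linearized equation decouples, and for $l\ge1$ it reads $i\partial_tX_l=\Sigma H_lX_l$. It conserves $H_l[X_l]$ and $\Sigma[X_l]$. Odd perturbations are those with only even $l$.

For a fixed vortex $\LL+\Delta$ is bounded on $L^2$, so coercivity in $L^2$ on a subspace implies coercivity in $H^1$ there. We use this without further mention.

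We call a sequence of vortices \emph{admissible} if $\beta_n\to\infty$, $\rho_n\to\infty$ (possibly $\rho_n=\infty$) and $M_n\to M\in(0,\infty)$. For such a sequence we define $R$ by $M(R)=M$, we put $\omega=\nu_*/R^2$, and we usually omit the index $n$.

\begin{proposition}\label{key}
For every admissible sequence there is $c>0$ such that, for $n$ large:
\begin{enumerate}
\item[(i)] $H_0[X]\ge c\|X\|^2$ if both components of $X$ are orthogonal to $f$;
\item[(ii)] $(H_1-\omega\Sigma)[X]\ge c\|X\|^2$ on a closed hyperplane;
\item[(iii)] $H_l\ge c$ for all $l\ge3$;
\item[(iv)] if $M<M_*$, then $(H_2-\omega\Sigma)[X]\ge c\|X\|^2+c\beta\int_{r>6R/5}|X|^2$;
\item[(v)] if $M>M_*$, then $H_2[X]\ge c\|X\|^2$ on a closed hyperplane, and $\Sigma H_2$ has a nonreal eigenvalue.
\end{enumerate}
\end{proposition}

We prove the theorems assuming this proposition. By contradiction and compactness of $\mathcal K$, it suffices to prove their conclusions for $n$ large along an admissible sequence with $M\ne M_*$. We take $\rho_n=\infty$ for Theorem \ref{main} and $\rho_n^2/\beta_n\to0$ for Theorem \ref{cell}. In the rest of this section $n$ is large and fixed, and constants other than the $c$ of the proposition may depend on it.

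\subsection{Stability in the plane}
\begin{lemma}\label{coer}
Let $\rho=\infty$ and $M<M_*$. There are $\tau,C>0$ such that
\[
\langle(\LL-\omega\Pi)\eta,\eta\rangle\ge\tau\|\eta\|_{H^1}^2-C\sum_\Phi\langle\eta,\Phi\rangle^2,
\]
where $\Phi$ runs over $U$, $iU$, $x_kU$, $i\partial_kU$, $k=1,2$.
\end{lemma}
\begin{proof}
It is enough to consider $\eta$ orthogonal to these six functions. The mode $l=0$ is covered by (i). For $l\ge2$ we have $H_l\ge H_2$, since $T_l^{-1}\le T_2^{-1}$, and we use (iv).

For $l=1$ let $Y_0=(f'-f/r,f'+f/r)$ and $Y_1=(rf,-rf)$, which generate translations and Galilean boosts. They satisfy
\[
H_1Y_0=0,\quad H_1Y_1=-2\Sigma Y_0,\quad\Sigma[Y_0]=0,\quad(\Sigma Y_0,Y_1)=-2\|f\|^2 .
\]
Hence the matrix of the form $H_1-\omega\Sigma$ on their span has negative determinant, and the span contains a negative vector. Orthogonality of $\eta$ to $x_kU$ and $i\partial_kU$ means $(X_1,\Sigma Y_1)=(X_1,\Sigma Y_0)=0$. So $X_1$ is orthogonal to the span for this form, and we conclude by (ii) and Lemma \ref{hyper}.
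\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The functions $iU,\partial_1U,\partial_2U$ span $T_U\OO$, lie in the kernel of $\LL$, and are orthogonal to $U$ and $i\partial_kU$. Moreover
\begin{equation}\label{PiU}
\Pi U=0,\qquad\Pi\partial_1U=i\partial_2U,\qquad\Pi\partial_2U=-i\partial_1U .
\end{equation}
Let $\eta$ solve the linearized equation. The quantities $\langle\eta,U\rangle$ and $\langle\eta,i\partial_kU\rangle$ are constant. Subtracting a combination of the solutions $ix_kU-2t\partial_kU$, which obey the required bound, we may assume $\langle\eta,i\partial_kU\rangle=0$. Write $\eta=\tilde\eta+i\vartheta U+y\cdot\nabla U$ with $\tilde\eta$ orthogonal to $iU$ and $x_kU$. By \eqref{PiU} the conserved form of $\LL-\omega\Pi$ takes the same value at $\eta$ and at $\tilde\eta$. Lemma \ref{coer} gives $\|\tilde\eta(t)\|_{H^1}\le C\|\eta(0)\|_{H^1}$. Testing the equation with $iU$ and $x_kU$ gives $|\dot\vartheta|+|\dot y|\le C\|\tilde\eta\|_{H^1}$. This proves linear stability.

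For the nonlinear equation, a Galilean boost of size $O(\varepsilon)$ reduces us to solutions with zero momentum. It changes the distance to $\OO$ by $O(\varepsilon)$, uniformly in time. While $u$ is near $\OO$, the implicit function theorem gives $C^1$ parameters $\vartheta,y$ with
\[
u(t)=e^{-i\mu t-i\vartheta}(U+\eta)(\cdot-y),\qquad\langle\eta,iU\rangle=\langle\eta,x_kU\rangle=0 .
\]
Put $m(t)=\|\eta(t)\|_{H^1}$. Conservation of the $L^2$ norm, of momentum and of $S$ gives
\[
\langle\eta,U\rangle=O(\varepsilon+m^2),\quad\langle\eta,i\partial_kU\rangle=O(m^2),\quad\langle\LL\eta,\eta\rangle=O(\varepsilon^2+m^3).
\]
The equation for $\eta$ is
\[
\partial_t\eta=-i\LL\eta+i\dot\vartheta(U+\eta)+\dot y\cdot\nabla(U+\eta)+O_{H^1}(m^2),
\]
and the orthogonality conditions give $|\dot\vartheta|+|\dot y|\le Cm$. We pair the equation with $\Pi\eta$, noting that $\Pi$ is bounded on $H^1$. The first two terms on the right give zero, and $\langle\Pi\eta,\partial_kU\rangle=O(m^2)$ by \eqref{PiU}. Hence $\frac d{dt}\langle\Pi\eta,\eta\rangle=O(m^3)$, and by Lemma \ref{coer}
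\[
m(t)^2\le C\varepsilon^2+Cm(t)^3+C\Big|\int_0^tm(t')^3dt'\Big| .
\]
A continuity argument gives \eqref{long}.
\end{proof}

\subsection{Orbital stability in a cell}
\begin{proof}[Proof of Theorem \ref{cell} for $M<M_*$]
In a disc the angular momentum $\langle-i\partial_\varphi u,u\rangle$ is continuous on $H^1_0$ and invariant under the free flow. By Duhamel's formula its derivative along a solution is, with $w=\Theta(u)$,
\begin{align*}
-2\beta\int\sin w\;\partial_\varphi|u|^2dx&=2\beta\int|u|^2\cos w\;\partial_\varphi w\,dx\\
&=2\int(-\Delta w+\sin w)\partial_\varphi w\,dx=0 .
\end{align*}
So, with $\Omega=\omega/2$, the functional
\[
\mathcal F(u)=S(u)-\tfrac\Omega2\langle(-i\partial_\varphi-1)u,u\rangle
\]
is conserved. It is critical at $U$, and its second derivative in the mode $l$ is $H_l-l\Omega\Sigma$. For $l\ge2$ and $X=(a,b)$,
\[
(H_l-l\Omega\Sigma)[X]\ge(H_2-\omega\Sigma)[X]+\int(l-2)\Big(\frac{l+4}{r^2}-\Omega\Big)|a|^2 .
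\]
The last weight vanishes for $l=2$. For $l\ge4$ it is positive when $r\le6R/5$, since then $\Omega r^2<8$. It is everywhere at least $-\Omega^2\rho^2/4=-o(\beta)$. By (iv), $H_l-l\Omega\Sigma\ge c$ for all even $l\ge2$.

Together with (i) and $|\langle i\partial_\varphi\eta,\eta\rangle|\le\rho\|\nabla\eta\|_{L^2}\|\eta\|_{L^2}$, this shows that $\mathcal F''(U)$ is coercive in $H^1$ on odd functions orthogonal to $U$ and $iU$. For an odd solution starting at distance $\varepsilon$ from $U$, write $u=e^{i\vartheta}(U+\eta)$ with $\langle\eta,iU\rangle=0$, and let $m=\|\eta\|_{H^1}$. As before $\langle\eta,U\rangle=O(\varepsilon+m^2)$. Conservation of $\mathcal F$ gives $m^2\le C\varepsilon^2+Cm^3$, and by continuity $m\le C\varepsilon$ for all times.
\end{proof}

\subsection{Instability}
\begin{proof}[Proof of Theorems \ref{main} and \ref{cell} for $M>M_*$]
The operators have real coefficients, so by (v) there is $Y\neq0$ with $H_2Y=\nu\Sigma Y$ and $\sigma=\operatorname{Im}\nu>0$, and $\overline Y$ is an eigenvector for $\bar\nu$. Since $H_2[Y]$ and $\Sigma[Y]$ are real, both vanish. The span of $Y,\overline Y$ meets the hyperplane in (v), so $(H_2Y,\overline Y)\ne0$. Thus $H_2$ is nondegenerate and indefinite on this span. The $H_2$-orthogonal complement is invariant, and the flow is bounded on it by Lemma \ref{hyper}.

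In the modes $l\ge3$ the flow is uniformly bounded by (iii). In the mode $l=0$, and in the plane also for $l=1$, it grows at most linearly: for these modes the proof of linear stability used only (i) and (ii). In particular the linearized flow has norm at most $Ce^{\sigma t}$, $t\ge0$, on odd functions in $H^1_0$.

Let $\eta_*(t)$ be the linear solution generated by $Y$, normalized by $\|\eta_*(t)\|_{H^1}=e^{\sigma t}$. Let $u=e^{-i\mu t}(U+\eta)$ be the solution with $\eta(0)=\varepsilon\eta_*(0)$. The nonlinear remainder is quadratic in $H^1$. By Duhamel's formula and a continuity argument, for $\delta$ small,
\[
\|\eta(t)-\varepsilon\eta_*(t)\|_{H^1}\le C\varepsilon^2e^{2\sigma t}\qquad\text{as long as }\varepsilon e^{\sigma t}\le\delta .
\]
The function $\eta_*$ lies in the mode $l=2$, so it is $H^1$-orthogonal to $T_U\OO$. When $\varepsilon e^{\sigma t}=\delta$ we get $\dist(u(t),\OO)\ge\delta-C\delta^2\ge\delta/2$, with $\delta$ independent of $\varepsilon$.
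\end{proof}

\section{Existence and limit profile}\label{prof}
In terms of the radial profiles, $E/\pi=e(f,w)+\int Vf^2$, where
\[
e(f,w)=\int f'^2+\frac{f^2}{r^2}+w'^2+2(1-\cos w).
\]

\begin{lemma}\label{exist}
For $M$ in a compact subset of $(0,\infty)$, $\rho\ge2$ and $\beta$ large, vortices exist, and $E$ and $\mu>0$ are uniformly bounded. The pair $(U,w)$ is smooth and bounded, $f>0$ on $(0,\rho)$, and $w<\pi/2$. If $\rho=\infty$, $U$ and its derivatives decay exponentially.
\end{lemma}
\begin{proof}
Take $f$ supported in $[0,1]$ and $w=\pi/2$ there. This bounds $m=\inf E/\pi$ independently of $\beta$ and $\rho$. A minimizing sequence is bounded in $H^1$. Let $(f,w)$ be a weak limit, with $\|f\|^2=\tau M$. The term $\int f^2\sin w$ passes to the limit by the compact embedding $H^1_{rad}\subset L^3$. Hence
\[
m\ge e(f,w)+\int Vf^2+2\beta(1-\tau)M\ge\tau m+2\beta(1-\tau)M,
\]
where for $\tau>0$ we compared with $(f/\sqrt\tau,w)$. If $2\beta M>m$ this forces $\tau=1$, so the limit is a minimizer. It solves $-\Delta_1f+Vf=\mu f$ and, by Lemma \ref{theta}, equation \eqref{angle}. We get $0<\mu\le m/M<2\beta$. The rest follows from elliptic regularity, the maximum principle, and $V\to2\beta$ at infinity.
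\end{proof}

From now on we fix an admissible sequence, and all constants are independent of $n$, for $n$ large. With $\psi=\pi/2-w$ the equations read
\begin{equation}\label{ode}
\Delta_1f=(V-\mu)f,\qquad\Delta_0\psi=\beta f^2\sin\psi-\cos\psi,\qquad V=2\beta(1-\cos\psi).
\end{equation}
In particular
\begin{equation}\label{mono}
r\psi'+r^2/2\ \text{ is nondecreasing, and so }\ \psi'\ge-r/2 .
\end{equation}
The function $\mathcal H=f'^2+\psi'^2-Vf^2$ satisfies an identity in which $\beta$ does not appear:
\begin{equation}\label{ham}
\mathcal H'=-\frac2r(f'^2+\psi'^2)+2(r^{-2}-\mu)ff'-2\psi'\cos\psi .
\end{equation}
Let $F$ be the positive multiple of $J_1(jr/R)$ on $(0,R)$ with $\|F\|^2=M$, extended by zero. Let $W$ be $W_R$ extended by $\pi/2$. Since $F'(R^-)^2=2j^2M/R^4$, the relation $M=M(R)$ says that
\[
\gamma:=|F'(R^-)|=|W'(R^+)| .
\]

\begin{proposition}\label{limit}
We have $(f,w)\to(F,W)$ in $H^1$, and $\mu\to\mu_\infty=j^2/R^2$. Moreover $\mathcal H\to F'^2+W'^2$ locally uniformly on $(0,\infty)$, the limit having the value $\gamma^2$ at $R$.
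\end{proposition}
\begin{proof}
In this proof let $(F,W)$ denote any weak limit; we must identify it. The radial bound $w\le Cr^{-1/2}$ gives $V\ge\beta$ for $r$ large. Hence $f\to F$ in $L^2$. Since $\int Vf^2$ is bounded,
\begin{equation}\label{constr}
F\ge0,\quad\|F\|^2=M,\quad0\le W\le\pi/2,\quad W=\pi/2\ \text{ on }\{F>0\}.
\end{equation}
Any pair satisfying \eqref{constr} becomes a competitor with $\int Vf^2=0$, after normalizing the first component and cutting off the second far away. By lower semicontinuity, $(F,W)$ minimizes $e$ under \eqref{constr}, each term of $e$ converges, and $\int Vf^2\to0$. So the convergence is strong, and $\mu$ tends to the Rayleigh quotient $\mu_\infty$ of $F$. It follows that $\mathcal H\to F'^2+W'^2$ in $L^1_{loc}(0,\infty)$, and by \eqref{ham} $\mathcal H'$ converges in $L^1_{loc}$ as well. Thus $\mathcal H$ converges locally uniformly, and $F'^2+W'^2$ has a continuous representative.

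Let $(r_1,r_2)$ be a component of the bounded open set $\{F>0\}$. By minimality $-\Delta_1F=\mu_\infty F$ there. The normalized restriction of $F$ to this component has the same Rayleigh quotient, so it also forms a minimizer with $W$. Hence $W$ minimizes its part of $e$ when the last constraint is imposed only on $(r_1,r_2)$. Outside $[r_1,r_2]$ we then have $\Delta_0W=\sin W$ and $W<\pi/2$, and therefore $F=0$.

Suppose $r_1>0$. Outside $[r_1,r_2]$ the function $W'^2-2(1-\cos W)$ has derivative $-2W'^2/r$. It is nonpositive at $0$ and vanishes at infinity. With the continuity of $F'^2+W'^2$ this gives
\[
F'(r_1^+)^2=W'(r_1^-)^2\le2\le W'(r_2^+)^2=F'(r_2^-)^2 .
\]
But on $(r_1,r_2)$ the function $(F'+F/r)^2+\mu_\infty F^2$ has derivative $-2\mu_\infty F^2/r<0$, a contradiction. So $r_1=0$ and $F$ is a multiple of $J_1(jr/r_2)$. Continuity at $r_2$ gives $M=M(r_2)$, and $r_2=R$ by Lemma \ref{ext}.
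\end{proof}

We need pointwise information, first away from the interface and then near it.

\begin{lemma}\label{away}
Fix $0<\delta<R$.
\begin{enumerate}
\item[(a)] $\beta\psi\to F^{-2}$ locally uniformly on $(0,R)$. On compact subsets of $(0,R)$ we thus have $V\to0$, $Z\to\infty$, and $\kappa$ bounded.
\item[(b)] On $[R+\delta,\rho)$ we have $\cos w\ge c$, $V\ge c\beta$, and $\beta f\to0$ uniformly.
\item[(c)] $(f,w)\to(F,W)$ in $C^1$ on compact subsets of $(0,\infty)\setminus\{R\}$.
\item[(d)] $V\le C$ on $[0,R-\delta]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{limit}, $f$ and $w$ converge uniformly away from $r=0$. On an interval $|r-r_0|\le\epsilon$ inside $(0,R)$, the function $v=\beta\psi$ solves $-\Delta_0v+\beta kv=\beta\cos\psi$, where $k=f^2\sin\psi/\psi\to F^2$. Let $v_+,v_-$ be the maximum and the minimum of $\cos\psi/k$ on the interval. For $\tau>0$ small, the functions
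\[
v_\pm\pm2\beta\,\frac{\cosh(\tau\sqrt\beta(r-r_0))}{\cosh(\tau\sqrt\beta\epsilon)}
\]
are upper and lower barriers for $v$. Letting $n\to\infty$ and then $\epsilon\to0$ gives (a).

The first two bounds in (b) follow from the uniform convergence of $w$. Applied with $\delta/2$, they give $f\le Ce^{-\tau\sqrt\beta(r-R-\delta/2)}$ by comparison, and hence the third. By (a), (b) and \eqref{ode}, second derivatives are locally bounded away from $0$ and $R$, which proves (c).

For (d) it remains to treat the core of the vortex. Let $A=F'(0)/2$, and take $r_1<\mu_\infty^{-1/2}$ small, with $F(r_1)>\frac32Ar_1$. Let $r_0\ge0$ be the least number such that $f\ge Ar$ on $[r_0,r_1]$. On this interval $-\Delta_0\psi+4\tau^2\beta r^2\psi\le1$, where now $\tau=A/\sqrt{2\pi}$. The function
\[
\bar\psi=\frac{1+e^{-\tau\sqrt\beta(r^2-r_0^2)}}{\tau\sqrt\beta}
\]
satisfies
\[
-\Delta_0\bar\psi+4\tau^2\beta r^2\bar\psi=4e^{-\tau\sqrt\beta(r^2-r_0^2)}+4\tau\sqrt\beta r^2\ge4 .
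\]
Also $\bar\psi'(r_0)=-2r_0\le\psi'(r_0)$ by \eqref{mono}, and $\bar\psi(r_1)\ge\psi(r_1)$ by (a). Hence $\psi\le\bar\psi$, and $V\le\beta\psi^2\le4/\tau^2$ on $[r_0,r_1]$.

We claim that $r_0=0$. On $(0,r_1]$ we have $(rf')'>0$, so $f'>0$. By \eqref{ham} and \eqref{mono},
\[
(r^2\mathcal H)'=-2rVf^2+(1-\mu r^2)(f^2)'-2r^2\psi'\cos\psi\le(f^2)'+r^3 .
\]
Integrating from $0$ gives $f'^2\le(r^{-2}+V)f^2+r^2/4$. On $(r_0,r_1]$ this implies $(f'/f)^2\le r^{-2}+C_A$, with $C_A$ depending only on $A$, and so $(\log(f/r))'\le C_Ar/2$. If $r_0>0$, then $f(r_0)=Ar_0$ and we obtain $\frac32\le e^{C_Ar_1^2/4}$. This is false when $r_1$ is chosen small.
\end{proof}

\begin{lemma}\label{layer}
Let $P=-f'$ and $G=-w'=\psi'$. For $\delta$ small and $n$ large, on $I=[R-\delta,R+\delta]$,
\begin{equation}\label{PG}
f/r<P\le C,\qquad P'\le CP,\qquad0<G\le C .
\end{equation}
Moreover there are points $r_n^-<r_n^+$, tending to $R$, such that $P\ge\gamma/2$ on $[R-\delta,r_n^+]$, $G\ge\gamma/4$ on $[r_n^-,R+\delta]$, and
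\begin{equation}\label{kap}
\int_{r_n^-}^{r_n^+}\kappa\to\infty,\qquad\sup_{[R-\delta,r_n^+]}G/\kappa\to0 .
\end{equation}
\end{lemma}
\begin{proof}
We work on $I^*=[R-3\delta,R+3\delta]$. By \eqref{mono} and Lemma \ref{away}(c), $G$ is bounded near $R$, and then $G'\ge-C$ by \eqref{ode}. Using also Proposition \ref{limit} and $G(R-3\delta)\to0$, for $\delta$ small we have on $I^*$
\begin{gather*}
P^2+G^2\ge\mathcal H\ge\gamma^2/2,\qquad f/r\le\gamma/4,\qquad G\ge-\gamma/4,\\
G(r')\ge G(r)-\gamma/8\quad\text{for }r<r'.
\end{gather*}

The function $h=f'+f/r$ satisfies $h'=(V-\mu)f$ and is negative at $R-3\delta$. Suppose it has a first zero $\bar r\in I^*$. Then $V(\bar r)\ge\mu$ and $|P(\bar r)|\le\gamma/4$, so $G(\bar r)\ge\gamma/2$. Hence $G>0$ on $[\bar r,R+3\delta]$, and with Lemma \ref{away}(b) we get $V>\mu$ on $(\bar r,\rho)$. Then $(rf)'=rh>0$ on $(\bar r,\rho)$, which is impossible for $f\in H^1_0(B_\rho)$. So $P>f/r$ on $I^*$. By \eqref{ode}, $P'\le\mu f\le CP$, and $P$ is bounded.

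By Lemma \ref{away}(a), $\beta\psi$ converges to a strictly increasing function on $[R-3\delta,R-2\delta]$, so $G>0$ at some point of this interval. Also $G(R+3\delta)>0$. Differentiating \eqref{angle} gives $T_1G=2\kappa P>0$. By the maximum principle $G>0$ on $[R-2\delta,R+3\delta]$. This proves \eqref{PG}, and by \eqref{ode} it gives on the same interval
\begin{equation}\label{Gprime}
G'\le f\kappa\le\beta f^2 .
\end{equation}

Let $r_n^+$ be the first point of $I$ where $G=\gamma/2$, and $r_n^-$ the last point before it where $G=\gamma/4$. They exist and tend to $R$ by Lemma \ref{away}(c). The lower bounds on $P$ and $G$ follow from the inequalities at the start of the proof. By \eqref{Gprime}, $\gamma/4\le f(r_n^-)\int_{r_n^-}^{r_n^+}\kappa\,dr$. Since $f(r_n^-)\to0$, the first limit in \eqref{kap} follows.

For every small $\epsilon>0$ we have $G(R+\epsilon)\ge3\gamma/4$ for $n$ large, so \eqref{Gprime} gives $\gamma/4\le2\epsilon\beta f(r_n^+)^2$. Thus $\ell:=(\beta f(r_n^+)^2)^{-1/2}\to0$. Fix $r\in[R-\delta,r_n^+]$. On $[r-\ell f(r),r]$ we have $f\le2f(r)$ and $0<\psi\le\psi(r)$, so $G'\le4f(r)\kappa(r)$. By the mean value theorem $G\le\psi(r)/(\ell f(r))$ at some point of this interval. Since $\psi\le\frac\pi2\sin\psi$, at the point $r$ we get
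\[
\frac G\kappa\le\frac{\pi}{2\ell\beta f^2}+4\ell f^2\le C\ell .\qedhere
\]
\end{proof}

\section{Limit of the second derivative}\label{lim}
Fix $l\ge0$. Since the coefficients are real, we work with real functions. For $X=(a,b)$ put
\[
\mathfrak q_l(X)=a'^2+b'^2+\frac{(l+1)^2a^2+(l-1)^2b^2}{r^2}.
\]
Let $\mathcal X_l$ be the space of $X\in L^2(0,R)$ with $\int_0^R\mathfrak q_l(X)<\infty$ and $a(R)=b(R)$, extended by zero for $r>R$. On it define
\begin{equation}\label{Hinf}
H_l^\infty[X]=\int_0^R\big(\mathfrak q_l(X)-\mu_\infty|X|^2\big)+2(1+N_l-N_1)\,a(R)^2 .
\end{equation}
This is the form of a self-adjoint operator on $(0,R)$ with compact resolvent.

\begin{proposition}\label{gamma}
\begin{enumerate}
\item[(a)] Let $\|X_n\|\le C$ and $H_l[X_n]\le C$. Then $\beta\int_{r>R+\delta}|X_n|^2$ is bounded for every $\delta>0$. Along a subsequence $X_n\to X\in\mathcal X_l$ in $L^2$, and $H_l^\infty[X]\le\liminf H_l[X_n]$.
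\item[(b)] Every $X\in\mathcal X_l$ is the $L^2$ limit of a sequence with $H_l[X_n]\to H_l^\infty[X]$.
\end{enumerate}
\end{proposition}
\begin{proof}
We restore the perturbation of the angle: $H_l[X]=\min_gQ(X,g)$, where
\[
Q(X,g)=\int\mathfrak q_l(X)+(V-\mu)|X|^2+2g'^2+2\Big(\frac{l^2}{r^2}+\cos w+Z\Big)g^2-4\kappa(a+b)g .
\]
Likewise, by \eqref{N}, $H_l^\infty[X]$ is the minimum of
\begin{align*}
Q^\infty(X,g)={}&\int_0^R\big(\mathfrak q_l(X)-\mu_\infty|X|^2\big)+2(1-N_1)g(R)^2\\
&+2\int_R^\infty g'^2+\Big(\frac{l^2}{r^2}+\cos W\Big)g^2
\end{align*}
over $g\in H^1(R,\infty)$ with $g(R)=a(R)$. Such $g$ are extended by zero to $r<R$.

\smallskip
\emph{Step 1: factorization in the layer.} For $(X,g)$ supported in the interval $I$ of Lemma \ref{layer}, put $p=(a+b)/2$ and $s=(a-b)/2$. Then
\begin{equation}\label{split}
Q=2\mathcal B(p,g)+2\int(s'^2+Vs^2)+\text{terms of order zero},
\end{equation}
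where the last terms have uniformly convergent coefficients, and
\[
\mathcal B(p,g)=\int p'^2+g'^2+Vp^2+Zg^2-4\kappa pg .
\]
Differentiating the equations of the vortex gives
\begin{align*}
-\Delta_0P+VP&=2\kappa G+k_1P,&k_1&=\mu-\frac2{r^2}-\frac{2f}{r^3P},\\
-\Delta_0G+ZG&=2\kappa P+k_2G,&k_2&=-\frac1{r^2}-\cos w .
\end{align*}
By \eqref{PG}, $k_1$ and $k_2$ are bounded on $I$. Writing $p=P\alpha$, $g=G\zeta$ and integrating by parts, we get
\begin{equation}\label{fact}
\mathcal B(p,g)=\int P^2\alpha'^2+G^2\zeta'^2+2\kappa PG(\alpha-\zeta)^2+k_1p^2+k_2g^2 .
\end{equation}
The only unbounded coefficient now multiplies a square.

In the limit $P$ and $G$ become $-F'$ and $-W'$. Also $k_1$ becomes $-\Delta_0F'/F'$ for $r<R$, and $k_2$ becomes $-\Delta_0W'/W'$ for $r>R$. With these coefficients the same integration by parts produces boundary terms. Since $RF''/F'=-1$ and $RW''/W'=-N_1$ at $R$, we find
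\begin{multline}\label{undo}
\int_0^R\big(F'^2\alpha'^2+k_1p^2\big)+\int_R^\infty\big(W'^2\zeta'^2+k_2g^2\big)\\
=\int_0^Rp'^2+\int_R^\infty g'^2+p(R)^2-N_1g(R)^2 .
\end{multline}

\smallskip
\emph{Step 2: localization.} Let $g_n$ be optimal for $X_n$, and assume for now that $g_n$ is bounded in $L^2(I)$. Take smooth cutoffs with $\chi_1^2+\chi_2^2+\chi_3^2=1$, supported in $[0,R-\delta/2]$, $I$ and $[R+\delta/2,\infty)$ respectively. Both $Q$ and $Q^\infty$ satisfy the IMS localization formula
\begin{equation}\label{ims}
Q(X,g)=\sum_iQ(\chi_iX,\chi_ig)-\sum_i\int\chi_i'^2(|X|^2+2g^2).
\end{equation}
On the support of $\chi_1$, $V$ is bounded by Lemma \ref{away}(d). So there $\cos\psi\ge1/2$, $\kappa^2\le2ZV$, and
\begin{equation}\label{inner}
4\kappa|(a+b)g|\le Zg^2+8V(a+b)^2 .
\end{equation}
On the support of $\chi_3$ we have $V\ge c\beta$, $\cos w\ge c$ and $\kappa\to0$ uniformly. With \eqref{split} and \eqref{fact}, the three localized forms in \eqref{ims} are bounded below along the sequence. Hence each of them is bounded.

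This argument applies with any smaller $\delta$. So $X_n$ and $g_n$ are bounded in the energy norms outside every neighbourhood of $R$. For every $\epsilon>0$ the integrals $\int_0^{R-\epsilon}Zg_n^2$ and $\beta\int_{R+\epsilon}^\infty|X_n|^2$ are bounded too. Along a subsequence $(X_n,g_n)$ converges to some $(X,g)$ away from $R$, weakly in those norms and strongly in $L^2_{loc}$. The limit has $X=0$ for $r>R$ and $g=0$ for $r<R$.

\smallskip
\emph{Step 3: compactness and matching.} Define $p_n,s_n,\alpha_n,\zeta_n$ from $\chi_2(X_n,g_n)$. The nonnegative terms in \eqref{split} and \eqref{fact} are bounded. So $s_n$ is bounded in $H^1(I)$, and its limit vanishes at $R$. By \eqref{PG}, $|p_n|'\le|P\alpha_n'|+C|p_n|$, so $p_n$ is uniformly bounded. Thus $X_n$ is uniformly bounded near $R$, and $X_n\to X$ in $L^2$.

By Lemma \ref{layer}, $\alpha_n$ is bounded in $H^1(R-\delta,r_n^+)$ and $\zeta_n$ in $H^1(r_n^-,R+\delta)$. By the second limit in \eqref{kap},
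\[
\int_{R-\delta}^{r_n^+}G^2(\alpha_n-\zeta_n)^2\le o(1)\int\kappa PG(\alpha_n-\zeta_n)^2\to0 .
\]
So $\chi_2g_n$ is the sum of a uniformly bounded sequence and of one that tends to zero in $L^2$. Hence $g_n\to g$ in $L^2(I)$.

By the first limit in \eqref{kap}, there are $t_n\in[r_n^-,r_n^+]$ with $\alpha_n(t_n)-\zeta_n(t_n)\to0$. The two $H^1$ bounds give uniform H\"older bounds up to $t_n$, so the limits satisfy $\alpha(R^-)=\zeta(R^+)$. Multiplying by $\gamma$, and recalling that $s(R)=0$, we get $a(R)=b(R)=g(R)$.

\smallskip
\emph{Step 4: lower bound.} The last sum in \eqref{ims} converges. For each $i$,
\[
\liminf Q(\chi_iX_n,\chi_ig_n)\ge Q^\infty(\chi_iX,\chi_ig).
\]
For $i=1$ this follows from \eqref{inner}, since $V$ is bounded and tends to zero pointwise on $(0,R-\delta/2]$. For $i=3$ it follows from $\kappa\to0$. For $i=2$ we drop the terms $Vs^2$ and $\kappa PG(\alpha-\zeta)^2$, use weak lower semicontinuity on compact sets not containing $R$, and apply \eqref{undo}. Therefore
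\[
H_l^\infty[X]\le Q^\infty(X,g)\le\liminf H_l[X_n].
\]

Suppose now that $g_n$ is unbounded in $L^2(I)$. We apply the above to a subsequence of $(X_n,g_n)/\|g_n\|_{L^2(I)}$. The limit has $X=0$, hence $g(R)=0$, and $Q^\infty(0,g)\le0$. So $g=0$, which contradicts the strong convergence in $L^2(I)$. This proves (a).

\smallskip
\emph{Step 5: upper bound.} Let $X\in\mathcal X_l$, let $g$ be optimal for it, and put $t=a(R)/\gamma$. Write $(X,g)=-t\chi_2(F',F',W')+Y$, where $Y$ vanishes at $R$. By density and a diagonal argument we may assume that $Y$ has bounded support and vanishes near $R$. Take
\[
(X_n,g_n)=t\chi_2(P,P,G)+Y .
\]
For the first summand $\alpha=\zeta=t\chi_2$, so \eqref{fact} converges to \eqref{undo}. The terms of $Q$ that involve $Y$ converge by Lemma \ref{away}. Thus $\limsup H_l[X_n]\le Q^\infty(X,g)=H_l^\infty[X]$, and (a) gives equality.
\end{proof}

\begin{corollary}\label{res}
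There is $K>0$ such that $H_l+K\ge1$ for $n$ large. The operators $A_n=(H_l+K)^{-1}$ converge in norm to the compact operator $A=(H^\infty_l+K)^{-1}$, all being extended by zero to $L^2(0,\infty)$.
\end{corollary}
\begin{proof}
By (a), $H_l$ cannot tend to $-\infty$ on unit vectors. This gives $K$, and $H_l^\infty+K\ge1$ by (b). Let $Y_n\rightharpoonup Y$ in $L^2$. The vector $A_nY_n$ minimizes $(H_l+K)[X]-2(X,Y_n)$. By Proposition \ref{gamma} it converges strongly to the unique minimizer $AY$ of the limit functional. Since $A$ is compact, $(A_n-A)Y_n\to0$. As this holds for every weakly convergent sequence, $\|A_n-A\|\to0$.
\end{proof}

\section{The stability threshold}\label{disp}
We rescale $(0,R)$ to $(0,1)$. With $\mathfrak h_m^\xi[a]=\int_0^1a'^2+(m^2r^{-2}-\xi)a^2$, formula \eqref{Hinf} becomes
\begin{equation}\label{scaled}
(H_l^\infty-\nu R^{-2}\Sigma)[X]=\mathfrak h_{l+1}^{j^2+\nu}[a]+\mathfrak h_{|l-1|}^{j^2-\nu}[b]+2(1+N_l-N_1)a(1)^2 .
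\end{equation}
By the Dirichlet principle,
\begin{equation}\label{dir}
\mathfrak h_m^\xi[a]\ge D_m(\xi)\,a(1)^2\qquad\text{for }\xi<j_m^2,
\end{equation}
and the inequality is strict if $a(1)=0$ and $a\ne0$.

\begin{proof}[Proof of Proposition \ref{key}]
We use Proposition \ref{gamma}(a) in the following way. Suppose that a form \eqref{scaled} is positive on the nonzero vectors satisfying finitely many $L^2$ orthogonality conditions. Then for $n$ large the corresponding form at level $n$ is at least $c\|X\|^2$, under conditions that converge to those. Otherwise unit vectors would converge to a unit vector on which the limit form is nonpositive.

\smallskip
(i) By Lemma \ref{ext}, $1+N_0-N_1>0$. So it suffices to show that $\mathfrak h_1^{j^2}[a]>0$ for $0\ne a\perp F$. The function $a_0=rF'+F$ satisfies
\[
a_0\perp F,\qquad(-\Delta_1-j^2)a_0=2j^2F,\qquad a_0'(1)=a_0(1)\ne0 .
\]
Write $a=ta_0+\tilde a$ with $\tilde a(1)=0$; then $\tilde a\perp F$. Integration by parts gives $\mathfrak h_1^{j^2}[a]=a(1)^2+\mathfrak h_1^{j^2}[\tilde a]$. This is positive, because $F$ is the first Dirichlet eigenfunction of $-\Delta_1$.

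\smallskip
(ii) By Lemma \ref{bessel}, $j^2+\nu_*<j_2^2$ and $j^2-\nu_*<j_0^2$. So for $l=1$ and $\nu=\nu_*$ the form \eqref{scaled} is positive on the hyperplane $a(1)=0$. By the min-max principle it is positive on the $L^2$-orthogonal complement of its first eigenfunction.

\smallskip
(iii) We have $D_2(j^2)=-2$, since $D_2(\xi)+2=\sqrt\xi J_1(\sqrt\xi)/J_2(\sqrt\xi)$. We have $D_4(j^2)>0$, since $j^2<16$ makes $\mathfrak h_4^{j^2}$ positive. As $N_3>N_1$, \eqref{dir} shows that $H_3^\infty$ is positive. Finally $H_l\ge H_3$ for $l\ge3$.

\smallskip
(iv) For $l=2$ and $\nu=\nu_*$, the form \eqref{scaled} is positive when $a(1)=0$. By \eqref{dir} it is in general at least
\[
\big(\Lambda(\nu_*)+2d(R)\big)a(1)^2=2\big(d(R)-d_*\big)a(1)^2 .
\]
So it is positive if $M<M_*$, and $H_2-\omega\Sigma\ge c$. Any sequence with $(H_2-\omega\Sigma)[X_n]=1$ then satisfies the hypotheses of Proposition \ref{gamma}(a), so $\beta\int_{r>6R/5}|X_n|^2$ is bounded. This gives the weighted term.

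\smallskip
(v) Let $M>M_*$, that is $d(R)<d_*$. Suppose that $H_2^\infty X=\nu R^{-2}\Sigma X$ with $\nu$ real and $X\ne0$. Then $a$ and $b$ are regular solutions of
\begin{gather*}
-\Delta_3a=(j^2+\nu)a,\qquad-\Delta_1b=(j^2-\nu)b,\\
a(1)=b(1),\qquad a'(1)+b'(1)+2(1+d(R))a(1)=0 .
\end{gather*}
Assume $a(1)=0$. Then $a\ne0$ requires $\nu\ge j_3^2-j^2$, and $b\ne0$ requires $\nu\le0$. So one component vanishes, and by the boundary conditions so does the other. Hence $a(1)\ne0$, $\nu$ is not a pole of $\Lambda$, and $\Lambda(\nu)=-2d(R)>\Lambda(\nu_*)$. It follows that $\nu\notin[0,j_3^2-j^2]$. By \eqref{Lommel} and Lemma \ref{bessel},
\begin{equation}\label{krein}
H_2^\infty[X]=\nu\int_0^1\big(|a|^2-|b|^2\big)=-\nu\Lambda'(\nu)|a(1)|^2>0 .
\end{equation}

In particular $\nu=0$ is excluded, so $H_2^\infty$ is invertible. Its form is nonnegative on the hyperplane $a(1)=0$ and vanishes at $(0,F)$. Thus $H_2^\infty$ has exactly one negative eigenvalue, and it is positive on the orthogonal complement of the eigenfunction. This gives the first claim in (v).

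On the complexification of $\mathcal X_2$, the operator $(H_2^\infty)^{-1}\Sigma$ is bounded, injective and symmetric for the form $H_2^\infty$. By Theorem \ref{pont} there is $X\ne0$ with $H_2^\infty X=\nu_0\Sigma X$ and $H_2^\infty[X]\le0$. By \eqref{krein}, $\nu_0$ is not real.

It remains to show that this eigenvalue persists. In the notation of Corollary \ref{res}, set
\[
\mathcal T_n(\nu)=1-A_n(K+\nu\Sigma),\qquad\mathcal T(\nu)=1-A(K+\nu\Sigma).
\]
The operator $\mathcal T(0)$ is invertible and $\mathcal T(\nu_0)$ is not. By the analytic Fredholm theorem, $\mathcal T$ is invertible on the boundary of a small closed disc centred at $\nu_0$ and disjoint from $\R$. On this boundary $\mathcal T_n^{-1}$ is uniformly bounded for $n$ large. If $\mathcal T_n$ were invertible on the whole disc along a subsequence, the maximum principle would bound $\mathcal T_n(\nu_0)^{-1}$, and $\mathcal T(\nu_0)$ would be invertible. So $\mathcal T_n(\nu_n)$ is not invertible for some $\nu_n$ in the disc. It is Fredholm of index zero, being a small perturbation of the identity plus a compact operator. Hence it has a nontrivial kernel, that is, $\nu_n$ is a nonreal eigenvalue of $\Sigma H_2$.
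\end{proof}

\end{document}
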